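\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmks}[theorem]{Remarks}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\bX}{\partial_{\infty}X}
\newcommand{\gap}{\frac{\sigma_2}{\sigma_1}}

\title[Logarithmic corrections for Anosov limit maps]{Logarithmic corrections to the H\"older exponent of Anosov limit maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
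Let $\rho:\Gamma\rightarrow\GL_d(\K)$, $\K=\R$ or $\mathbb{C}$, be a $1$-Anosov representation. Tsouvalas computed the H\"older exponent of its limit map and showed that it need not be attained. We classify, in every dimension $d\geq4$, the ways in which this can happen: the best H\"older constant at the critical exponent, over distances larger than $e^{-T}$, is comparable to $\Phi(T)^{d-3}$ for a concave function $\Phi\geq1$, and every such function occurs. In particular, the optimal power of the logarithm in the modulus of continuity is $d-3$. For a given $\rho$ we replace $d-3$ by a resonance degree defined through eigenvalues, whose vanishing implies that the exponent is attained. We also show that non-integer powers of the logarithm occur for the word metric on a free group, and that the H\"older exponent of the inverse limit map is not determined by eigenvalues.
\end{abstract}

\maketitle

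\section{Introduction}

Anosov representations were introduced by Labourie \cite{Lab} and extended to all word hyperbolic groups by Guichard--Wienhard \cite{GW}. Each of them comes with an equivariant H\"older embedding of the boundary of the group into a flag manifold. By means of a Pl\"ucker embedding, questions on the regularity of this map reduce to the case of $1$-Anosov representations into $\GL_d(\K)$, $\K=\R$ or $\mathbb{C}$. In that case Tsouvalas \cite{Ts} found the H\"older exponent, gave two conditions under which it is attained, and constructed examples where it is not. In this paper we describe all possible behaviours at the critical exponent. They are recorded by the following function.

\begin{definition}
Let $f:(Z,\mathsf{d})\rightarrow(Z',\mathsf{d}')$ be a H\"older embedding of a compact metric space. Suppose that its H\"older exponent $\alpha_f$, the supremum of the $\alpha$ for which $f$ is $\alpha$-H\"older, is finite. The H\"older profile of $f$ is
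$$H_f(T):=\sup\Big\{\frac{\mathsf{d}'(f(x),f(y))}{\mathsf{d}(x,y)^{\alpha_f}}\ :\ \mathsf{d}(x,y)\geq e^{-T}\operatorname{diam}Z\Big\},\qquad T\geq0.$$
\end{definition}

Thus $H_f$ is the least nondecreasing correction factor which makes the $\alpha_f$-H\"older inequality true, and $f$ attains its exponent exactly when $H_f$ is bounded.

We fix some conventions. The group $\Gamma$ is non-elementary hyperbolic and $\Gamma_\infty$ is its set of infinite order elements. A \emph{model space} for $\Gamma$ is a proper geodesic space $X$ with a properly discontinuous, cocompact, isometric action of $\Gamma$. For a basepoint $x_0$ we put $|\gamma|=|\gamma|_X:=d_X(x_0,\gamma x_0)$ and $|\gamma|_\infty:=\lim_n|\gamma^n|/n$. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on the data fixed at the outset, and $A\asymp B$ if $A\lesssim B\lesssim A$. The boundary $\bX$ carries a visual metric $d_a(x,y)\asymp a^{-(x\cdot y)}$, $a>1$, where $(x\cdot y)$ is the Gromov product at $x_0$. The space $\PP(\K^d)$ carries the angle metric $d_\PP$. Singular values and moduli of eigenvalues are denoted by $\sigma_1\geq\dots\geq\sigma_d$ and $\ell_1\geq\dots\geq\ell_d$.

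Let $\rho:\Gamma\rightarrow\GL_d(\K)$ be $1$-Anosov, let $\xi^1_\rho:(\bX,d_a)\rightarrow(\PP(\K^d),d_\PP)$ be its limit map, and let $H_\rho$ be the H\"older profile of this map. We call $\rho$ \emph{spanning} if the image of $\xi^1_\rho$ spans $\K^d$. This can always be arranged, without changing the limit map, by restricting $\rho$ to the span. Set
$$\alpha_\rho:=\inf_{\gamma\in\Gamma_\infty}\frac{\log\frac{\ell_1}{\ell_2}(\rho(\gamma))}{|\gamma|_\infty}.$$
For spanning $\rho$, the main theorem of \cite{Ts} states that the H\"older exponent of $\xi_\rho^1$ is $\alpha_\rho/\log a$, and that it is attained if $\rho$ is irreducible or $2$-Anosov. In particular it is attained if $d\leq3$. For $d\geq4$, \cite[Cor.~1.4]{Ts} gives $H_\rho(T)\lesssim(1+T)^{d(d-1)/2-2}$. Our main result determines all the profiles in each dimension.

\begin{theorem}\label{classification}
Let $d\geq4$ and $\K=\R$ or $\mathbb{C}$. For a function $H:[0,\infty)\rightarrow(0,\infty)$ the following are equivalent.

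\noindent\textup{(i)} There are a group $\Gamma$, a model space $X$, a visual metric on $\bX$ and a $1$-Anosov representation $\rho:\Gamma\rightarrow\GL_d(\K)$ such that $H_\rho\asymp H$.

\noindent\textup{(ii)} There is a concave function $\Phi:[0,\infty)\rightarrow[1,\infty)$ such that $H\asymp\Phi^{d-3}$.
\end{theorem}

For an individual representation, $d-3$ can be replaced by a number computed from eigenvalues. Let $\rho$ be spanning and let $0=V_0\subsetneq\dots\subsetneq V_k=\K^d$ be invariant subspaces such that the representations $\tau_i$ on $V_i/V_{i-1}$ are semisimple. We shall see that $\dim\tau_k\geq2$ and that $\tau_k$ carries the top eigenvalue of every $\rho(\gamma)$. The candidates for $\ell_2(\rho(\gamma))$ are therefore
$$\mu_i(\gamma):=\ell_1(\tau_i(\gamma))\quad(i<k),\qquad\mu_k(\gamma):=\ell_2(\tau_k(\gamma)).$$

\begin{definition}\label{resonance}
Two distinct indices $i,j$ are resonant if equality holds in
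$$\inf_{\gamma\in\Gamma_\infty}\frac{1}{|\gamma|_\infty}\log\frac{\ell_1(\rho(\gamma))^2}{\mu_i(\gamma)\mu_j(\gamma)}\geq2\alpha_\rho.$$
The degree of the flag $(V_i)$ is the largest $m\geq0$ for which there are resonant pairs $(i_1,j_1),\dots,(i_m,j_m)$ with $i_1<j_1\leq i_2<j_2\leq\dots\leq i_m<j_m$. The resonance degree $m(\rho)$ is the least degree of such a flag.
\end{definition}

\begin{theorem}\label{profile}
Let $\rho:\Gamma\rightarrow\GL_d(\K)$ be a spanning $1$-Anosov representation. Then $m(\rho)\leq\max\{0,d-3\}$, and there is a concave function $\Phi:[0,\infty)\rightarrow[1,\infty)$ such that
$$H_\rho(T)\asymp\max_{|\gamma|\leq T}\ e^{\alpha_\rho|\gamma|}\gap(\rho(\gamma))\asymp\Phi(T)^{m(\rho)}.$$
\end{theorem}

\begin{corollary}\label{logbound}
Let $\rho$ be as in Theorem \ref{profile}. For all distinct $x,y\in\bX$,
$$d_\PP\big(\xi^1_\rho(x),\xi^1_\rho(y)\big)\lesssim d_a(x,y)^{\frac{\alpha_\rho}{\log a}}\big(1+|\log d_a(x,y)|\big)^{m(\rho)}.$$
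In particular, $\xi^1_\rho$ attains its H\"older exponent if $m(\rho)=0$. This is the case if $\rho$ is irreducible, or if
\begin{equation}\label{third}
\inf_{\gamma\in\Gamma_\infty}\frac{\log\frac{\ell_1}{\ell_3}(\rho(\gamma))}{|\gamma|_\infty}>\alpha_\rho.
\end{equation}
\end{corollary}

Condition (\ref{third}) holds for $2$-Anosov representations, and it is strictly weaker; see Remarks \ref{remarks}.

\subsection{Limit maps with prescribed modulus of continuity}
In our examples we determine the modulus of continuity
$$\omega_\rho(t):=\sup\big\{d_\PP(\xi^1_\rho(x),\xi^1_\rho(y)):d_a(x,y)\leq t\big\}$$
at every small scale. One representation in each dimension suffices to produce all the profiles.

\begin{theorem}\label{realization}
Let $\Gamma$ be the fundamental group of a closed orientable hyperbolic surface and let $d\geq4$. There is a spanning $1$-Anosov representation $\rho:\Gamma\rightarrow\SL_d(\R)$ with the following property. For every concave $\Phi:[0,\infty)\rightarrow[1,\infty)$ there is a model space $X$ such that, for every visual metric $d_a$ on $\bX$, we have $H_\rho\asymp\Phi^{d-3}$ and
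$$\omega_\rho(t)\asymp t^{\frac{1}{2\log a}}\,\Phi(|\log t|)^{d-3}\qquad\text{as }t\rightarrow0.$$
For $\Phi(T)=1+T$ one can take $X=\HH^2$.
\end{theorem}

Corrections which are not integer powers of the logarithm also occur for standard model spaces.

\begin{theorem}\label{tree}
Let $X$ be the Cayley tree of the free group $F_2$ and let $\beta>0$ be a real number which is not an integer. There is a spanning $1$-Anosov representation $\rho:F_2\rightarrow\GL_{\lceil\beta\rceil+4}(\R)$ with
$$\omega_\rho(t)\asymp t^{\frac{\alpha_\rho}{\log a}}\Big(\frac{|\log t|}{\log|\log t|}\Big)^{\beta}\qquad\text{as }t\rightarrow0.$$
\end{theorem}

\subsection{The inverse limit map}
A $\{1,2\}$-Anosov representation is \emph{$(1,1,2)$-hyperconvex} \cite{PSW} if $\xi^1_\rho(x)\oplus\xi^1_\rho(y)\oplus\xi_\rho^{d-2}(z)=\K^d$ for all distinct $x,y,z$. If it is also spanning, then by \cite[Thm.~1.9]{Ts} the inverse of $\xi^1_\rho$ has H\"older exponent
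\begin{equation}\label{inverseformula}
(\log a)\inf_{\gamma\in\Gamma_\infty}\frac{|\gamma|_\infty}{\log\frac{\ell_1}{\ell_2}(\rho(\gamma))}.
\end{equation}
The existence of a formula of this kind for general $1$-Anosov representations was left open in \cite{Ts}. No formula in terms of eigenvalues and translation lengths can cover all spanning representations.

\begin{proposition}\label{inverse}
There are two spanning $1$-Anosov representations $\rho,\rho':F_2\rightarrow\SL_3(\R)$ such that $\rho(\gamma)$ and $\rho'(\gamma)$ have the same eigenvalues for every $\gamma$, while, for one and the same visual metric, the inverses of their limit maps have H\"older exponents $2$ and $1$.
\end{proposition}

\subsection{Related work}
The upper bound $\alpha_\rho/\log a$ for the exponent goes back to Sambarino \cite{Sam}. The regularity of the limit set as a submanifold was studied by Guichard \cite{Gui} and Zhang--Zimmer \cite{ZZ}. Our proof starts, like that of \cite[Thm.~1.3]{Ts}, by expanding $\wedge^2\rho$ in block triangular form along a geodesic. The representation in Theorem \ref{realization} is a higher-dimensional version of those in \cite[Thm.~1.6]{Ts}.

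The profile is analogous to the growth rate of a marginally unstable linear switched system. Definition \ref{resonance} is modelled on the resonance degree by which Chitour--Mason--Sigalotti \cite{CMS} bound that rate. Non-integer and irregular rates for such systems were found in \cite{GZ,PJ,Mo,VM}. For two bounded diagonal blocks the off-diagonal block is subadditive, a fact used by Morris and Varney \cite{MV,VM}. The concavity in Theorem \ref{profile} replaces this fact when there are more blocks.

\section{Background}

\subsection{Gromov products}
The action of $\Gamma$ on $\bX$ is minimal, and all its orbits are infinite. If $p_n\rightarrow p$ and $q_n\rightarrow q$ in $X\cup\bX$, then $(p_n\cdot q_n)$ tends to infinity when $p=q\in\bX$ and is eventually bounded otherwise. For $\gamma\in\Gamma$ and distinct $x,y\in\bX$ we have
\begin{align}
(\gamma x\cdot\gamma y)&=|\gamma|+(x\cdot y)-(x\cdot\gamma^{-1}x_0)-(y\cdot\gamma^{-1}x_0)+O(1),\label{gromov}\\
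|\gamma|_\infty&\geq|\gamma^2|-|\gamma|-O(1);\label{stable}
\end{align}
see \cite[Lem.~2.1]{Ts} and \cite[Thm.~1.1]{OR}.

\subsection{Anosov representations}\label{anosov}
A representation $\rho:\Gamma\rightarrow\GL_d(\K)$ is $k$-Anosov if $\frac{\sigma_k}{\sigma_{k+1}}(\rho(\gamma))\gtrsim e^{\varepsilon|\gamma|}$ for some $\varepsilon>0$. By Kassel--Potrie \cite{KP}, this is equivalent to $\frac{\ell_k}{\ell_{k+1}}(\rho(\gamma))\geq e^{\varepsilon|\gamma|_\infty}$ for some $\varepsilon>0$ and all $\gamma$. A $1$-Anosov representation has continuous equivariant limit maps $\xi^1_\rho$ and $\xi^{d-1}_\rho$, with values in lines and in hyperplanes, which have the following properties (see \cite{GW,GGKW,BPS}).

\noindent(i) $\xi^1_\rho(x)\subset\xi_\rho^{d-1}(y)$ if and only if $x=y$.

\noindent(ii) If $\gamma\in\Gamma_\infty$ has attracting fixed point $\gamma^+$, then $\xi^1_\rho(\gamma^+)$ is the attracting eigenline of $\rho(\gamma)$.

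\noindent(iii) If $\gamma_nx_0\rightarrow x\in\bX$ and $\gamma_n^{-1}x_0\rightarrow y\in\bX$, then every accumulation point of $\rho(\gamma_n)/\|\rho(\gamma_n)\|$ has image $\xi^1_\rho(x)$ and kernel $\xi^{d-1}_\rho(y)$.

Let $v_x$ denote a unit vector in $\xi^1_\rho(x)$. For every fixed $K$ we have
\begin{align}
\|\rho(\gamma\delta)\|&\asymp\|\rho(\gamma)\|\,\|\rho(\delta)\|&&\text{if }|\gamma\delta|\geq|\gamma|+|\delta|-K,\label{mult}\\
\|\rho(\gamma)v_x\|&\asymp\|\rho(\gamma)\|&&\text{if }(x\cdot\gamma^{-1}x_0)\leq K.\label{expand}
\end{align}
Indeed, along a sequence violating either estimate the group elements go to infinity, and (iii) produces points $x\neq y$ with $\xi^1_\rho(x)\subset\xi^{d-1}_\rho(y)$.

Suppose that $\rho$ is spanning and that $W\neq\K^d$ is an invariant subspace. By minimality $W$ contains no line $\xi^1_\rho(x)$, so by (iii) it lies in every $\xi^{d-1}_\rho(y)$. In particular, for $\gamma\in\Gamma_\infty$ the eigenvalues of moduli $\ell_1(\rho(\gamma))$ and $\ell_d(\rho(\gamma))$ both occur on $\K^d/W$. This justifies the assertions made before Definition \ref{resonance}.

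\subsection{Matrix algebras}\label{algebras}
For a finite-dimensional representation $\pi$ of $\Gamma$, let $\mathcal{A}_\pi$ be the linear span of $\pi(\Gamma)$. Its radical $\mathcal{J}$ annihilates every semisimple subquotient of $\pi$. By Wedderburn's principal theorem, $\mathcal{A}_\pi=\mathcal{S}\oplus\mathcal{J}$ for a semisimple unital subalgebra $\mathcal{S}$. If $\pi$ is semisimple, then $\mathcal{J}=0$ and the form $\operatorname{tr}(BB')$ on $\mathcal{A}_\pi$ is nondegenerate; see \cite{Pie}. We also use Chevalley's theorem \cite{Che} that, in characteristic zero, a tensor product of finite-dimensional semisimple representations of a group is semisimple.

\section{Some lemmata}

The first lemma is a uniform version of estimates from \cite[\S5]{PSW} and \cite[\S5]{Ts}.

\begin{lemma}\label{distortion}
Let $\rho$ be a spanning $1$-Anosov representation.

\noindent\textup{(i)} For distinct $x,y\in\bX$ there is $\gamma\in\Gamma$ with $|\gamma|=(x\cdot y)+O(1)$ and $d_\PP(\xi^1_\rho(x),\xi^1_\rho(y))\lesssim\gap(\rho(\gamma))$.

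\noindent\textup{(ii)} For $\gamma\in\Gamma$ there are distinct $x,y\in\bX$ with $|\gamma|=(x\cdot y)+O(1)$ and $d_\PP(\xi^1_\rho(x),\xi^1_\rho(y))\gtrsim\gap(\rho(\gamma))$.
\end{lemma}

\begin{proof}
If $p,q\in\bX$ have bounded Gromov products with $\gamma^{-1}x_0$, then (\ref{expand}) gives
\begin{equation}\label{wedge}
d_\PP\big(\xi^1_\rho(\gamma p),\xi^1_\rho(\gamma q)\big)\asymp\frac{\|\wedge^2\rho(\gamma)(v_p\wedge v_q)\|}{\|\rho(\gamma)\|^2}.
\end{equation}
Recall that $\|\wedge^2g\|=\sigma_1(g)\sigma_2(g)$. For (i), take $\gamma x_0$ at bounded distance from a centre of the triangle $x_0,x,y$, and use (\ref{wedge}) with $p=\gamma^{-1}x$ and $q=\gamma^{-1}y$.

For (ii), fix a finite set $Q\subset\bX$ such that $(v_p)_{p\in Q}$ is a basis of $\K^d$. Its image $Q'$ under a high power of an infinite order element with no fixed point in $Q$ has the same property and is disjoint from $Q$. By hyperbolicity, all points of one of these two sets have uniformly bounded Gromov product with $\gamma^{-1}x_0$. The vectors $v_p\wedge v_q$ from that set form a basis of $\wedge^2\K^d$. So for one of them the right side of (\ref{wedge}) is $\gtrsim\gap(\rho(\gamma))$. Take $x=\gamma p$, $y=\gamma q$ and apply (\ref{gromov}).
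\end{proof}

The next lemma allows us to insert any element of $\mathcal{A}_\pi$ between two group elements while keeping the product nearly geodesic. It is in the spirit of the connecting arguments of \cite{AMS,Feng}, but needs no irreducibility.

\begin{lemma}\label{connect}
Let $\pi$ be a finite-dimensional representation of $\Gamma$. There is $K>0$ such that, for all $\gamma,\delta\in\Gamma$, the image under $\pi$ of
$$F(\gamma,\delta):=\big\{f\in\Gamma:\ |f|\leq K,\ |\gamma f\delta|\geq|\gamma|+|\delta|-K\big\}$$
spans $\mathcal{A}_\pi$. Moreover, every $B\in\mathcal{A}_\pi$ can be written as $\sum_{f\in F(\gamma,\delta)}c_f\pi(f)$ with $\sum|c_f|\lesssim\|B\|$.
\end{lemma}

\begin{proof}
Otherwise, for every $n$ there are $\gamma_n,\delta_n$ and a linear form $\lambda_n$ of norm one on $\mathcal{A}_\pi$ which vanishes on the image of the set $F(\gamma_n,\delta_n)$ defined with $K=n$. Pass to a subsequence so that $\lambda_n\rightarrow\lambda$, $\gamma_n^{-1}x_0\rightarrow x$ and $\delta_nx_0\rightarrow y$, with $x,y\in X\cup\bX$. For fixed $f$, the right side of
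$$|\gamma_n|+|\delta_n|-|\gamma_nf\delta_n|\leq|f|+2(\gamma_n^{-1}x_0\cdot f\delta_nx_0)$$
is bounded unless $fy=x\in\bX$. As $\lambda\circ\pi$ is not identically zero, we get that $x\in\bX$ and that $\lambda\circ\pi$ is supported in $\{f:fy=x\}$. Its translate $f\mapsto\lambda(\pi(g^{-1}f))$ is supported in $\{f:fy=gx\}$. The orbit of $x$ is infinite, so infinitely many translates have pairwise disjoint supports. This is impossible, because all of them come from the finite-dimensional space $\mathcal{A}_\pi^*$.

The last assertion follows since there are only finitely many sets $F(\gamma,\delta)$.
\end{proof}

The following estimate can also be derived from the Abels--Margulis--Soifer lemma, as in \cite{Ts}.

\begin{lemma}\label{eigen}
Let $\pi$ and $\rho$ be representations of $\Gamma$, with $\pi$ semisimple, and let $\beta,r\geq0$. If $\ell_1(\pi(\gamma))\leq e^{-\beta|\gamma|_\infty}\ell_1(\rho(\gamma))^r$ for all $\gamma$, then $\|\pi(\gamma)\|\lesssim e^{-\beta|\gamma|}\|\rho(\gamma)\|^r$.
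\end{lemma}

\begin{proof}
By Lemma \ref{connect} and the nondegeneracy of the trace form, there is $f\in F(\gamma,\gamma)$ with $\|\pi(\gamma)\|\lesssim|\operatorname{tr}\pi(\gamma f)|\lesssim\ell_1(\pi(\gamma f))$. We have $|(\gamma f)^2|\geq2|\gamma|-O(1)$, so $|\gamma f|_\infty\geq|\gamma|-O(1)$ by (\ref{stable}). Finally, $\ell_1(\rho(\gamma f))\lesssim\|\rho(\gamma)\|$.
\end{proof}

The resonance degree enters through a counting argument.

\begin{lemma}\label{count}
Let $I$ be a totally ordered set of $p$ elements, some pairs of which are declared resonant, and let $m$ be its degree, as in Definition \ref{resonance}. Let $n,R\geq1$ be integers and let $\mathcal{C}$ be a set of nondecreasing maps $\{1,\dots,n\}\rightarrow I$. Suppose that for any $c,c'\in\mathcal{C}$ there are fewer than $R$ values of $t$ at which $c(t)$ and $c'(t)$ are distinct and not resonant. Then $|\mathcal{C}|\leq(2pR^2)^pn^m$.
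\end{lemma}

\begin{proof}
A map $c$ is determined by the durations $n_i=|c^{-1}(i)|$. Its \emph{type} is the list of the numbers $\min\{n_i,R\}$ and of the residues of $n_i$ modulo $pR$. There are at most $(2pR^2)^p$ types; fix one. Call $i$ \emph{long} if $n_i\geq R$, and \emph{free} if it is long and resonant with the next long index. There are at most $m$ free indices. It thus suffices to show that maps $c,c'\in\mathcal{C}$ of this type with the same durations at the free indices are equal.

If they are not, let $i$ be the first index with $n_i\neq n_i'$, say $n_i<n_i'$. Then $i$ is long but not free, and $n_i'\geq n_i+pR$. The durations have the same sum, so there is a long index after $i$; let $j$ be the first one. Put $u=\sum_{l\leq i}n_l$. On $(u,u+pR]$ the map $c'$ equals $i$. After time $u$, the map $c$ spends at most $(p-2)R$ steps before reaching $j$, and then stays there for at least $R$ steps. So $(c(t),c'(t))=(j,i)$ for at least $R$ values of $t$. Since $i$ and $j$ are not resonant, this is a contradiction.
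\end{proof}

\section{The ratio $\gap$ at the critical rate}

In this section $\rho:\Gamma\rightarrow\GL_d(\K)$ is spanning and $1$-Anosov, $\alpha=\alpha_\rho$ and $m=m(\rho)$. The function
$$G(T):=\max_{|\gamma|\leq T}\ e^{\alpha|\gamma|}\gap(\rho(\gamma))$$
is nondecreasing and at least $1$. We compare its values at any two scales.

\begin{theorem}\label{scales}
For $1\leq S\leq T$ we have $G(T)\lesssim(T/S)^m\,G(S)$.
\end{theorem}

\begin{proof}
Put $\pi=\wedge^2\rho$ and $w(\gamma)=e^{\alpha|\gamma|}\|\rho(\gamma)\|^{-2}$, so that $G(T)=\max_{|\gamma|\leq T}w(\gamma)\|\pi(\gamma)\|$. By (\ref{mult}), for every fixed $K$,
\begin{equation}\label{weight}
w(\gamma\delta)\asymp w(\gamma)w(\delta)\quad\text{if }|\gamma\delta|\geq|\gamma|+|\delta|-K.
\end{equation}
No implied constant below depends on $S$ or $T$.

\medskip\noindent\emph{Step 1. The diagonal blocks.}
Take a flag $(V_i)_{0\leq i\leq k}$ of degree $m$ and put $W=V_{k-1}$. Define invariant subspaces of $\wedge^2\K^d$ by
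$$E_i=\wedge^2W+V_i\wedge\K^d\quad(0\leq i\leq k).$$
The representation on $E_i/E_{i-1}$ is $\tau_i\otimes\tau_k$ for $1\leq i<k$, and $\wedge^2\tau_k$ for $i=k$. Extend this flag to negative indices by a composition series of $E_0=\wedge^2W$. We obtain successive quotients $\pi_i$ on $E_i/E_{i-1}$, indexed by an interval $I$ of integers. All of them are semisimple, by Chevalley's theorem. Let $p=|I|$. We declare the indices $i\leq0$ to be resonant with no index, so that $I$ has degree $m$.

For $i\geq1$ we have $\ell_1(\pi_i(\gamma))=\ell_1(\rho(\gamma))\mu_i(\gamma)\leq e^{-\alpha|\gamma|_\infty}\ell_1(\rho(\gamma))^2$. For $i\leq0$ we have $\ell_1(\pi_i(\gamma))\leq\ell_2(\rho(\gamma))^2\leq e^{-2\alpha|\gamma|_\infty}\ell_1(\rho(\gamma))^2$. Hence there is $\varepsilon>0$ such that, whenever $i\neq j$ are not resonant,
$$\ell_1\big((\pi_i\otimes\pi_j)(\gamma)\big)\leq e^{-(2\alpha+\varepsilon)|\gamma|_\infty}\ell_1(\rho(\gamma))^4.$$
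(All these inequalities are trivial for elements of finite order.) Set $N_i(\gamma)=w(\gamma)\|\pi_i(\gamma)\|$. Lemma \ref{eigen}, applied to $\pi_i$ and to $\pi_i\otimes\pi_j$, gives
\begin{equation}\label{blocks}
N_i(\gamma)\lesssim1,\qquad N_i(\gamma)N_j(\gamma)\lesssim e^{-\varepsilon|\gamma|}\quad\text{if }i\neq j\text{ are not resonant}.
\end{equation}

Write $\mathcal{A}_\pi=\mathcal{S}\oplus\mathcal{J}$ as in \S\ref{algebras}, and accordingly $\pi(\gamma)=\mathsf{s}(\gamma)+\mathsf{n}(\gamma)$. The map $\mathsf{s}$ is multiplicative. Choose $\mathcal{S}$-invariant subspaces $U_i$ with $E_i=E_{i-1}\oplus U_i$. In the decomposition $\bigoplus U_i$, the matrix $\mathsf{s}(\gamma)$ is block diagonal with blocks $\pi_i(\gamma)$, and $\mathcal{J}$ is strictly block upper triangular. In particular, $\mathcal{J}^p=0$ and $w(\gamma)\mathsf{s}(\gamma)$ is bounded.

Let $\mathcal{P}$ be the set of units of the simple factors of $\mathcal{S}$. They are central in $\mathcal{S}$ and add up to the identity. If $P\in\mathcal{P}$ and $PU_i\neq0$, the simple algebra $P\mathcal{S}$ acts faithfully on $U_i$, so
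\begin{equation}\label{idem}
w(\gamma)\|P\mathsf{s}(\gamma)\|\lesssim N_i(\gamma).
\end{equation}
By block multiplication, if $P_0,\dots,P_q\in\mathcal{P}$ and $P_0\mathcal{J}P_1\cdots\mathcal{J}P_q\neq0$, then
\begin{equation}\label{chain}
\text{there are }i_0<\dots<i_q\text{ in }I\text{ with }P_jU_{i_j}\neq0\text{ for all }j.
\end{equation}

\medskip\noindent\emph{Step 2. Products of off-diagonal parts.}
Let $K$ be given by Lemma \ref{connect}. We claim that for $0\leq q<p$, elements $B_j\in\mathcal{A}_\pi$, and $\delta_j\in\Gamma$ with $|\delta_j|\leq S'$,
\begin{equation}\label{product}
w(\delta_1)\cdots w(\delta_q)\,\big\|B_0\mathsf{n}(\delta_1)B_1\cdots\mathsf{n}(\delta_q)B_q\big\|\lesssim G\big(p(S'+K)\big)\prod_{j=0}^q\|B_j\|.
\end{equation}
The point is that $G$ occurs only to the first power. Put $\hat\pi=w\pi$. By Lemma \ref{connect} and (\ref{weight}), for $B\in\mathcal{A}_\pi$ we have
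$$\hat\pi(\gamma)B\hat\pi(\delta)=\sum_{f\in F(\gamma,\delta)}c_f\,\hat\pi(\gamma f\delta),\qquad\sum|c_f|\lesssim\|B\|.$$
Using this repeatedly gives (\ref{product}) with $\pi$ in place of $\mathsf{n}$. Now $w(\delta_j)\mathsf{n}(\delta_j)$ is the difference of $\hat\pi(\delta_j)$ and the bounded element $w(\delta_j)\mathsf{s}(\delta_j)$ of $\mathcal{A}_\pi$. Expanding these differences and absorbing the bounded factors into the $B_j$ proves the claim.

\medskip\noindent\emph{Step 3. Cutting a geodesic.}
Let $L$ be such that every point of $X$ is within $L$ of $\Gamma x_0$. Suppose that $S_0\leq S\leq|\gamma|\leq T$, with $S_0\geq1$ to be chosen. Cut a geodesic $[x_0,\gamma x_0]$ into $n=\lfloor|\gamma|/S\rfloor$ equal pieces. Choose $g_0=1,g_1,\dots,g_n=\gamma$ with $g_tx_0$ within $L$ of the $t$-th division point. Put $\gamma_{s,t}=g_s^{-1}g_t$ and $h_t=\gamma_{t-1,t}$. Then $S-2L\leq|h_t|\leq2S+2L$, and $|\gamma_{r,t}|\geq|\gamma_{r,s}|+|\gamma_{s,t}|-6L$ for $r\leq s\leq t$. By (\ref{weight}) and (\ref{blocks}) there is $C_0\geq1$, independent of $S$ and $\gamma$, with
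$$N_i\leq C_0,\qquad N_i(\gamma_{r,t})\leq C_0N_i(\gamma_{r,s})N_i(\gamma_{s,t}).$$

Call $i\in I$ \emph{weak at time $t$} if $N_i(h_t)\leq\frac12C_0^{-3}$. By (\ref{blocks}) we can fix $S_0$ so that, at every time, at least one of any two distinct non-resonant indices is weak. If $i$ is weak at a time $u\in(s,t]$, then
$$N_i(\gamma_{s,t})\leq C_0^2N_i(\gamma_{s,u-1})N_i(h_u)N_i(\gamma_{u,t})\leq\tfrac12N_i(\gamma_{s,u-1}).$$
Taking the last such $u$ and arguing by induction, we find
\begin{equation}\label{weak}
N_i(\gamma_{s,t})\leq C_0\,2^{-\#\{u\in(s,t]\,:\,i\text{ is weak at time }u\}}.
\end{equation}
For a nondecreasing $c:\{1,\dots,n\}\rightarrow I$, let $b(c)$ be the number of times $t$ at which $c(t)$ is weak. The maps with $b(c)=b$ satisfy the hypothesis of Lemma \ref{count} with $R=2b+1$. Therefore
\begin{equation}\label{paths}
\sum_c2^{-b(c)}\lesssim n^m\sum_{b\geq0}(2b+1)^{2p}2^{-b}\lesssim n^m.
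\end{equation}

\medskip\noindent\emph{Step 4. The expansion.}
Multiply out $\pi(\gamma)=\prod_{t=1}^n(\mathsf{s}(h_t)+\mathsf{n}(h_t))$ and insert $1=\sum_{P\in\mathcal{P}}P$. This writes $\pi(\gamma)$ as the sum of the terms
$$B_0\mathsf{n}(h_{t_1})B_1\cdots\mathsf{n}(h_{t_q})B_q,\qquad B_j=P_j\,\mathsf{s}(\gamma_{t_j,t_{j+1}-1}),$$
over $0\leq q<p$, over $P_0,\dots,P_q\in\mathcal{P}$, and over $0=t_0<t_1<\dots<t_q<t_{q+1}=n+1$.

Fix one of the boundedly many sequences $(P_j)$ which give a nonzero term, and fix indices $i_j$ as in (\ref{chain}). To $(t_j)$ associate the nondecreasing map $c$ which equals $i_j$ for $t_j\leq t<t_{j+1}$. Distinct sequences $(t_j)$ give distinct maps. Split $w(\gamma)$ into $2q+1$ factors by (\ref{weight}), and apply (\ref{product}), (\ref{idem}) and (\ref{weak}). For a constant $C_1\geq1$ we obtain
$$w(\gamma)\big\|B_0\mathsf{n}(h_{t_1})\cdots\mathsf{n}(h_{t_q})B_q\big\|\lesssim G(C_1S)\prod_{j=0}^qN_{i_j}(\gamma_{t_j,t_{j+1}-1})\lesssim G(C_1S)\,2^{-b(c)}.$$
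In the last step only the $q$ times $t_1,\dots,t_q$ are left uncounted, which costs a factor at most $2^p$. By (\ref{paths}), $w(\gamma)\|\pi(\gamma)\|\lesssim n^mG(C_1S)$.

Elements with $|\gamma|<S$ contribute at most $G(S)$, so $G(T)\lesssim(T/S)^mG(C_1S)$ for $S_0\leq S\leq T$. Replacing $S$ by $S/C_1$ proves the theorem for $S\geq C_1S_0$. The remaining case follows because $G\asymp1$ on $[1,C_1S_0]$.
\end{proof}

\section{Proof of Theorem \ref{profile}}

We shall use several times that a concave function $\Phi:[0,\infty)\rightarrow[1,\infty)$ is nondecreasing and that $\Phi(T)/T$ is nonincreasing.

\begin{proof}[Proof of Theorem \ref{profile}]
The H\"older exponent of $\xi_\rho^1$ is $\alpha_\rho/\log a$ by \cite{Ts}, and $d_a(x,y)^{\alpha_\rho/\log a}\asymp e^{-\alpha_\rho(x\cdot y)}$. So Lemma \ref{distortion} gives a constant $C$ with
$$H_\rho(T)\lesssim G(T/\log a+C),\qquad G(T)\lesssim H_\rho(T\log a+C).$$
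Both functions are positive and nondecreasing, and $G(2T+1)\asymp G(T)$ by Theorem \ref{scales}. Hence $H_\rho\asymp G$.

If $m=m(\rho)$ is zero, then $G$ is bounded and we take $\Phi=1$. Otherwise set
$$\Phi(T):=\inf_{S\geq1}\,(1+T/S)\,G(S)^{1/m}.$$
This is an infimum of affine functions, so it is concave, and $\Phi\geq1$. Let $T\geq1$. The choice $S=T$ gives $\Phi(T)\leq2G(T)^{1/m}$. Every term of the infimum is $\gtrsim G(T)^{1/m}$, by monotonicity if $S\geq T$ and by Theorem \ref{scales} if $S\leq T$. Thus $G\asymp\Phi^m$.

It remains to bound $m(\rho)$. Take any flag as in Definition \ref{resonance}. Its degree is at most $k-1\leq d-\dim\tau_k$, which suffices if $k=1$ or $\dim\tau_k\geq3$. Suppose that $k\geq2$ and $\dim\tau_k=2$. Then $d\geq3$, and by \S\ref{anosov},
$$\mu_k(\gamma)=\ell_d(\rho(\gamma))\leq e^{-\alpha_\rho|\gamma|_\infty}\ell_{d-1}(\rho(\gamma))\leq e^{-2\alpha_\rho|\gamma|_\infty}\ell_1(\rho(\gamma)).$$
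The first inequality is the definition of $\alpha_\rho$ applied to $\gamma^{-1}$. So $k$ is resonant with no index, and the degree is at most $k-2\leq d-3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{logbound}]
The estimate follows from $\Phi(T)\lesssim1+T$. If $\rho$ is irreducible, then $k=1$ and $m(\rho)=0$. In general, for $i\neq j$ we have $\mu_i(\gamma)\mu_j(\gamma)\leq\ell_2(\rho(\gamma))\ell_3(\rho(\gamma))$. Hence (\ref{third}) excludes resonant pairs.
\end{proof}

\section{Limit maps with prescribed modulus of continuity}

Both families of examples are extensions of a two-dimensional representation.

\begin{lemma}\label{extension}
Let $\Gamma$ be a closed orientable surface group acting on $X=\HH^2$, or $F_2$ acting on its Cayley tree $X$. Let $\rho_0:\Gamma\rightarrow\SL_2(\R)$ and $\tau:\Gamma\rightarrow\GL(W)$, $W=\R^{d-2}\neq0$, satisfy $\|\tau(\gamma)\|\lesssim e^{-\varepsilon|\gamma|}\|\rho_0(\gamma)\|$ for some $\varepsilon>0$. Suppose that the invariant subspaces of $\tau$ form a single complete flag. Then there is a spanning $1$-Anosov representation
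$$\rho=\begin{pmatrix}\tau&*\\0&\rho_0\end{pmatrix}\qquad\text{with}\qquad\gap(\rho(\gamma))\asymp\frac{\|\tau(\gamma)\|}{\|\rho_0(\gamma)\|}.$$
\end{lemma}

\begin{proof}
The hypothesis, applied to the powers of $\gamma$ and of $\gamma^{-1}$, gives
$$\max\{1,\ell_1(\tau(\gamma))\}\leq e^{-\varepsilon|\gamma|_\infty}\ell_1(\rho_0(\gamma)).$$
So $\rho_0$ is Anosov, hence irreducible, and every extension of the displayed form is $1$-Anosov.

Such extensions are classified by $H^1(\Gamma,\operatorname{Hom}(\R^2,W))$. If $U$ is a subquotient of $W$, there is no nonzero equivariant map between $\R^2$ and $U$ in either direction. Hence $H^0$ and $H^2$ with coefficients in $\operatorname{Hom}(\R^2,U)$ vanish; for surface groups we use Poincar\'e duality here. Let $W'\subset W$ be the invariant hyperplane. Then $H^1(\Gamma,\operatorname{Hom}(\R^2,W/W'))$ has dimension $-2\chi(\Gamma)>0$, and $H^1(\Gamma,\operatorname{Hom}(\R^2,W))$ surjects onto it. We can therefore choose $\rho$ so that the induced extension on $\R^d/W'$ does not split.

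The span $V$ of the limit set is not contained in $W$, so it surjects onto $\R^2$. If $V\neq\R^d$, then $V\cap W\subset W'$, and the image of $V$ splits $\R^d/W'$. Thus $\rho$ is spanning.

By \S\ref{anosov}, $\xi^{d-1}_\rho(y)=W\oplus\xi^1_\rho(y)$. So for $x\neq y$ the plane $\xi^1_\rho(x)\oplus\xi^1_\rho(y)$ is the graph of a linear map $B_{x,y}:\R^2\rightarrow W$, which depends continuously on $(x,y)$. By equivariance,
$$\rho(\gamma)=\begin{pmatrix}1&B_{\gamma x,\gamma y}\\0&1\end{pmatrix}\begin{pmatrix}\tau(\gamma)&0\\0&\rho_0(\gamma)\end{pmatrix}\begin{pmatrix}1&-B_{x,y}\\0&1\end{pmatrix}.$$
Take for $x,y$ the endpoints of a geodesic line through $x_0$ and $\gamma^{-1}x_0$. Then $(x,y)$ and $(\gamma x,\gamma y)$ lie in a fixed compact set of pairs of distinct points. So the singular values of $\rho(\gamma)$ are comparable to those of the middle factor. Since $\|\rho_0(\gamma)\|^{-1}\lesssim\|\tau(\gamma^{-1})\|^{-1}\leq\|\tau(\gamma)\|\lesssim\|\rho_0(\gamma)\|$, the estimate follows.
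\end{proof}

\begin{lemma}\label{modulus}
Let $\rho$ be spanning and $1$-Anosov, let $\alpha>0$, and let $F:[0,\infty)\rightarrow[1,\infty)$ be nondecreasing with $F(2T)\lesssim F(T)$. Suppose that $e^{\alpha|\gamma|}\gap(\rho(\gamma))\lesssim F(|\gamma|)$ for all $\gamma$, and that for every large $T$ the reverse inequality holds for some $\gamma$ with $|\gamma|=T+O(1)$. Then $\omega_\rho(t)\asymp t^{\alpha/\log a}F(|\log t|)$ as $t\rightarrow0$. In particular, $\alpha_\rho=\alpha$ and $H_\rho\asymp F$.
\end{lemma}

\begin{proof}
The doubling property gives $\sup_{S\geq T}e^{-\alpha S}F(S)\asymp e^{-\alpha T}F(T)$. So the two parts of Lemma \ref{distortion} yield $\omega_\rho(a^{-T})\asymp e^{-\alpha T}F(T)$ for large $T$, and $F(T)\asymp F(T\log a)$.
\end{proof}

\subsection{Surface groups}
The model space will be a family of conformally perturbed hyperbolic planes, parametrized by a convex set dual to $\Phi$.

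\begin{proof}[Proof of Theorem \ref{realization}]
Let $\rho_0:\Gamma\rightarrow\SL_2(\R)$ be a lift of the holonomy of the surface. Let $y_0\in\HH^2$ be the point fixed by $\mathsf{SO}(2)$ and put $|\gamma|_\HH=d_{\HH^2}(y_0,\gamma y_0)$, so that $\|\rho_0(\gamma)\|=e^{|\gamma|_\HH/2}$.

Choose two disjoint nonseparating simple closed geodesics, and let $g\in\Gamma$ represent the first. Let $\eta$ be a smooth closed $1$-form, not exact, supported in a thin collar of the second, with pointwise norm $u:=|\eta|\leq1$. We lift $\eta$ and $u$ to $\HH^2$. The periods of $\eta$ define a homomorphism $\phi:\Gamma\rightarrow\R$ with $\phi(g)=0$ and $|\phi(\gamma)|\leq|\gamma|_\HH$. Fix $h\in\Gamma$ with $\phi(h)\neq0$, and $r>0$ such that the axis of $g$ is at distance more than $2r$ from $\operatorname{supp}u$.

Let $Z$ be a nilpotent Jordan block of size $d-2$ and put $\tau(\gamma)=\exp(\phi(\gamma)Z)$. Lemma \ref{extension} provides a spanning $1$-Anosov representation $\rho:\Gamma\rightarrow\SL_d(\R)$ with
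\begin{equation}\label{ratio}
\gap(\rho(\gamma))\asymp(1+|\phi(\gamma)|)^{d-3}e^{-|\gamma|_\HH/2}.
\end{equation}
The assertion about $X=\HH^2$ follows from Lemma \ref{modulus}, with the powers of $h$ giving the lower bound.

\medskip\noindent\emph{A family of axes.}
The stabilizer of the axis of $g$ is cyclic, so $\phi$ vanishes on it. Hence $h$ does not preserve this axis, and $h^{-1}g^-\neq g^+$ by discreteness. The fixed points of $g^kh$ tend to these two points as $k\rightarrow\infty$. So for $k\geq k_0$ the axis $A_k$ of $g^kh$ passes at bounded distance from $y_0$. Parametrize $A_k$ by arc length in the direction of translation, with $A_k(0)$ nearest to $y_0$, and let $L_k$ be the translation length.

The point $A_k(L_k)$ is at bounded distance from $g^ky_0$. It follows that $L_k=kL+O(1)$, where $L$ is the translation length of $g$. It also follows that $A_k([0,L_k])$ stays within $r$ of the axis of $g$, apart from two end segments of bounded length. Thus there are $K>0$, independent of $k$, and continuous $L_k$-periodic functions $\chi_k:\R\rightarrow[0,1]$ such that
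\begin{equation}\label{chi}
\int_0^{L_k}\chi_k\leq K,\qquad\chi_k(t)=1\ \text{ if }\operatorname{dist}(A_k(t),\operatorname{supp}u)\leq r.
\end{equation}

\medskip\noindent\emph{Construction of the model space.}
Fix $0<\varepsilon<\frac12$ with $(1-\varepsilon)\cosh r\geq1+\varepsilon$. Consider the compact convex set
$$\Omega:=\big\{(s,b)\in[0,\varepsilon]^2:\ s\Phi(T)\leq1+bT\ \text{ for all }T\geq0\big\}.$$
On $X:=\HH^2\times\Omega$, define the distance as the infimum, over Lipschitz paths $(y,s,b)$ joining two points, of
$$\int\big(1+b-s\,u(y)\big)|dy|+K|ds|+|db|.$$
This is a $\Gamma$-invariant length metric, bi-Lipschitz to the product metric. It is therefore proper and geodesic, and $X$ is a model space. With $x_0=(y_0,0,0)$ we have $\frac12|\gamma|_\HH\leq|\gamma|_X\leq|\gamma|_\HH$. Put $D(\gamma)=|\gamma|_\HH-|\gamma|_X\geq0$. By (\ref{ratio}),
$$e^{|\gamma|_X/2}\gap(\rho(\gamma))\asymp(1+|\phi(\gamma)|)^{d-3}e^{-D(\gamma)/2}.$$
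The function $(1+D)^{d-3}e^{-D/2}$ is bounded. So the theorem follows from Lemma \ref{modulus} and the next two claims.

\medskip\noindent\emph{Claim 1. For all $\gamma\in\Gamma$ we have $|\phi(\gamma)|\lesssim\Phi(|\gamma|_X)(1+D(\gamma))$.}

Let $T=1+|\gamma|_X$. Since $\Phi(T')\leq\Phi(T)\max\{1,T'/T\}$ for all $T'$, the point $(s,b)=(\varepsilon/\Phi(T),\varepsilon/T)$ lies in $\Omega$. Move from $x_0$ to $(y_0,s,b)$, follow the hyperbolic geodesic to $(\gamma y_0,s,b)$, and then move to $\gamma x_0$. The integral of $u$ along this geodesic is at least $|\phi(\gamma)|$. Therefore
$$|\gamma|_X\leq\Big(1+\frac{\varepsilon}{T}\Big)|\gamma|_\HH-\frac{\varepsilon|\phi(\gamma)|}{\Phi(T)}+O(1).$$
As $|\gamma|_\HH\leq2T$ and $\Phi(T)\asymp\Phi(|\gamma|_X)$, the claim follows.

\medskip\noindent\emph{Claim 2. For every $T\geq2$ there is $\gamma\in\Gamma$ with $|\gamma|_X=T+O(1)$, $D(\gamma)=O(1)$ and $1+|\phi(\gamma)|\gtrsim\Phi(T)$.}

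Take the least $k\geq k_0$ with $L_k\geq KT/\Phi(T)$. Since $T/\Phi(T)\geq1/\Phi(1)$, we have $L_k\asymp T/\Phi(T)$. Choose $\gamma$ with $\gamma y_0$ at bounded distance from $A_k(T)$, so that $|\gamma|_\HH=T+O(1)$. Over one period of $A_k$ the integral of $\eta$ is $\phi(h)$, and by (\ref{chi}) that of $u$ is at most $K$. Hence $\phi(\gamma)=\lfloor T/L_k\rfloor\phi(h)+O(1)$, which gives $1+|\phi(\gamma)|\gtrsim\Phi(T)$. It remains to prove that $|\gamma|_X\geq T-O(1)$.

Let $(y,s,b)$ be a Lipschitz path from $x_0$ to $\gamma x_0$, and let $A_k(z)$ be the nearest point projection of $y$ to $A_k$. The function $z$ goes from $0$ to $T+O(1)$. Almost everywhere along the path,
\begin{equation}\label{project}
\big(1+b-s\,u(y)\big)|\dot y|\geq\big(1+b-s\,\chi_k(z)\big)|\dot z|.
\end{equation}
Indeed, if $u(y)=0$ or $\chi_k(z)=1$, this holds because the projection is $1$-Lipschitz. Otherwise $y$ is at distance more than $r$ from $A_k$, by (\ref{chi}). Then $|\dot y|\geq(\cosh r)|\dot z|$, and (\ref{project}) follows from the choice of $\varepsilon$.

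Let $\theta\leq K/L_k\leq\Phi(T)/T$ be the mean of $\chi_k$, and put $\psi(t)=\int_0^t(\chi_k-\theta)$. Then $|\psi|\leq K$. The definition of $\Omega$ gives $b-s\theta\geq-1/T$, so
$$1+b-s\,\chi_k(z)\geq1-\tfrac1T-s\,\psi'(z)\geq0.$$
Since $s$ vanishes at both ends of the path, integration by parts shows that the length of the path is at least
$$\int\Big(1-\frac1T-s\,\psi'(z)\Big)dz+K\int|ds|=\Big(1-\frac1T\Big)\int dz+\int\psi(z)\,ds+K\int|ds|\geq T-O(1).$$
This proves the claim and the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Assume (i), and restrict $\rho$ to the span of its limit set. Theorem \ref{profile} gives $H_\rho\asymp\Phi^m$ with $\Phi$ concave and $0\leq m\leq d-3$. The function $\Phi^{m/(d-3)}$ is again concave, so (ii) holds. The converse is Theorem \ref{realization}; for $\K=\mathbb{C}$ we complexify the representation.
\end{proof}

\subsection{The word metric on a free group}

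\begin{proof}[Proof of Theorem \ref{tree}]
Let $g,h$ be the generators of $F_2$ and write $\beta=l+s$, with $l\geq0$ an integer and $0<s<1$. Put $\nu=9^{s-1}$ and fix $\kappa$ with $3^{1-s}<\kappa<3$. Let $\Lambda=\operatorname{diag}(1,\nu,1,\dots,1)$ have size $l+3$, and let $Z$ be the upper triangular nilpotent Jordan block of that size. Define
$$\rho_0(g)=\begin{pmatrix}3&0\\0&1/3\end{pmatrix},\quad\rho_0(h)=\begin{pmatrix}3&9\\9&82/3\end{pmatrix},\quad\tau(g)=\kappa\Lambda,\quad\tau(h)=\kappa(\Lambda+Z).$$
A $\tau$-invariant subspace is $Z$-invariant, so these subspaces form a complete flag. For a reduced word $\gamma=g^{k_0}h^{\pm1}g^{k_1}\cdots h^{\pm1}g^{k_q}$ of length $n$, set
$$\Delta:=\sum_{i=1}^{q-1}9^{-|k_i|},\qquad M(\gamma):=\kappa^{-n}\tau(\gamma).$$

\medskip\noindent\emph{Claim 1. We have $\|\rho_0(\gamma)\|\geq3^ne^{\Delta/2}$. If $\gamma=g^{k'}(hg^k)^q$ with $k,k'\geq0$, then $\|\rho_0(\gamma)\|\lesssim3^n(1+11\cdot9^{-k})^q$.}

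Let $C_+=\{(x,y):\frac52\leq y/x\leq\frac72\}$ and $C_-=\{(x,y):\frac52\leq-x/y\leq\frac72\}$. The \emph{size} of a vector in either cone is $\min\{|x|,|y|\}$. We show that, for each sign,
\begin{itemize}
\item[($*$)] $\rho_0(h^{\pm1}g^k)$ maps $C_\pm$, and also $C_\mp$ if $k\neq0$, into $C_\pm$, and multiplies sizes by at least $3^{1+|k|}(1+9^{-|k|})$.
\end{itemize}
The rotation $(x,y)\mapsto(y,-x)$ exchanges the cones and conjugates both generators to their inverses. So it is enough to start from $(1,z)\in C_+$. Put $(x,y)=(3^k,3^{-k}z)$. Then
$$\rho_0(h)(x,y)=3\big(x+3y,\ 3(x+3y)+\tfrac y9\big),\qquad\rho_0(h^{-1})(x,y)=3\big(3(3x-y)+\tfrac x9,\ y-3x\big).$$
Here $x,y>0$ and $x+3y\geq3^{|k|}+3^{-|k|}$, while $|3x-y|\geq2\cdot3^{|k|}\geq2x$ for $k\neq0$. This proves ($*$).

Now apply $\rho_0(\gamma)$ to a coordinate vector which $\rho_0(g^{k_q})$ multiplies by $3^{|k_q|}$. The first letter $h^{\pm1}$ to act sends each coordinate vector to a vector of $C_\pm$ of size at least $3$. We then use ($*$) $q-1$ times. Finally, $\rho_0(g^{k_0})$ produces a vector whose norm is at least $3^{|k_0|}$ times the preceding size. Hence $\|\rho_0(\gamma)\|\geq3^n\prod_{i=1}^{q-1}(1+9^{-|k_i|})\geq3^ne^{\Delta/2}$.

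For $k\geq0$, the same formulas show that $\rho_0(hg^k)$ multiplies sizes in $C_+$ by at most $3^{1+k}(1+11\cdot9^{-k})$. The norm of a nonnegative matrix is comparable to the norm of its value at $(1,3)$. This gives the upper bound.

\medskip\noindent\emph{Claim 2. We have $\|M(\gamma)\|\lesssim(1+q)^l\big(1+\sum_{i=1}^{q-1}\nu^{|k_i|}\big)$.}

The matrix $M(\gamma)$ is a product of $n$ upper triangular matrices, one for each letter. Its entries are sums over nondecreasing paths of indices. A path has at most $l+2$ jumps, all at letters $h^{\pm1}$. Let $\iota$ be the number of inverse letters in $\gamma$. The diagonal entries at these letters are at most $\theta:=\kappa^{-2}\nu^{-1}<1$. So a path which stays at the index $2$ during $r$ letters contributes $O(\theta^{\iota/2}\theta_1^r)$, where $\theta_1=\max\{\theta^{1/2},\nu\}<1$.

Once a path has exceeded $2$, it has $O((1+q)^l)$ continuations. We sum over its initial part, up to the moment when it first exceeds $2$, in three cases.

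\noindent(a) The path does not start at $1$, or never exceeds $2$. There are $O(1)$ initial parts for each $r$, and their total is $O(1)$.

In the other cases consider the \emph{passage}: the letters from the one at which the path leaves $1$ to the one at which it exceeds $2$, both included.

\noindent(b) The passage contains an inverse letter. There are $O(\iota(r+2))$ initial parts for each $r$. Their total is $O\big(\iota\theta^{\iota/2}\sum_r(r+2)\theta_1^r\big)=O(1)$.

\noindent(c) The passage contains no inverse letter. If it begins at the $i$-th letter $h^{\pm1}$, then $i<q$ and $r\geq|k_i|$, and the contribution is $O(\nu^r)$. The total is $O\big(\sum_{i=1}^{q-1}\nu^{|k_i|}\big)$.

This proves the claim.

\medskip
Since $\kappa<3$, the two claims show that Lemma \ref{extension} applies. For the resulting $\rho$, of dimension $l+5$, and for $\alpha=\log(3/\kappa)$,
$$N(\gamma):=e^{\alpha n}\gap(\rho(\gamma))\asymp\frac{3^n\|M(\gamma)\|}{\|\rho_0(\gamma)\|}.$$
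H\"older's inequality gives $\sum_{i=1}^{q-1}\nu^{|k_i|}\leq q^s\Delta^{1-s}$, so $N(\gamma)\lesssim(1+q)^\beta(1+\Delta)e^{-\Delta/2}$. Let $n\geq3$. If $q-1\leq5n/\log n$, this is $\lesssim(n/\log n)^\beta$. Otherwise, by convexity, $\Delta\geq(q-1)9^{-n/(q-1)}\geq\sqrt n/\log n$, and $N(\gamma)\lesssim1$.

Conversely, given a large $n$, choose $k$ with $9^k\asymp n/\log n$ and put $q=\lfloor n/(k+1)\rfloor\asymp9^k$. Take $\gamma=g^{k'}(hg^k)^q$ of length $n$, with $k'\geq0$. By Claim 1, $\|\rho_0(\gamma)\|\lesssim3^n$. All contributions to $M(\gamma)$ are nonnegative. The paths from $1$ to $l+3$ whose first two jumps occur at consecutive letters $h$ contribute $\binom{q-1}{l+1}\nu^k\asymp q^{l+s}$. So $N(\gamma)\gtrsim(n/\log n)^\beta$, and Lemma \ref{modulus} completes the proof.
\end{proof}

\begin{rmks}\label{remarks}
(i) In the setting of Theorem \ref{realization}, with $X=\HH^2$, take instead for $\tau$ a non-split extension of the character $e^{\phi/4}$ by $e^{-\phi/4}$. Lemma \ref{extension} gives a reducible spanning representation into $\SL_4(\R)$. It is not $2$-Anosov, since $\phi(g)=0$. It has $\alpha_\rho<\frac12$, while the left side of (\ref{third}) equals $\frac12$. So its limit map attains its exponent, by Corollary \ref{logbound}.

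(ii) By Theorem \ref{profile}, the exponent is attained if and only if $e^{\alpha_\rho|\gamma|}\gap(\rho(\gamma))$ is bounded. The condition $m(\rho)=0$ is sufficient for this but not necessary, as the case $\Phi=1$ of Theorem \ref{realization} shows.

(iii) In Theorem \ref{classification} the model space is allowed to vary. We do not determine which profiles occur for one fixed model space.
\end{rmks}

\section{The inverse limit map}

\begin{proof}[Proof of Proposition \ref{inverse}]
Fix pairwise independent vectors $p_1,\dots,p_4\in\R^2$ and a large $\lambda>1$. For $z\in\R^4$ put $v_i=(z_i,p_i)\in\R\oplus\R^2$. Let $\rho_z$ be the representation of $F_2=\langle g,h\rangle$ which fixes $e_1=(1,0,0)$ and satisfies
$$\rho_z(g)v_1=\lambda v_1,\quad\rho_z(g)v_2=\lambda^{-1}v_2,\quad\rho_z(h)v_3=\lambda v_3,\quad\rho_z(h)v_4=\lambda^{-1}v_4.$$
The quotient representation $\rho_0$ on $\R^2$ does not depend on $z$, and it is Schottky for large $\lambda$. Let $X\subset\HH^2$ be the convex hull of its limit set. The angle metric on $\bX\subset\PP(\R^2)$ is a visual metric with $a=e$. The eigenvalues of $\rho_z(\gamma)$ are $1$ and those of $\rho_0(\gamma)$. So $\log\frac{\ell_1}{\ell_2}(\rho_z(\gamma))=\frac12|\gamma|_\infty$, and $\rho_z$ is $\{1,2\}$-Anosov.

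For the first representation, choose $z$ so that any three of the $v_i$ are independent. Then $\rho=\rho_z$ is spanning. The points $[v_i]$ are the attracting points of the four letters $f\in\{g^{\pm1},h^{\pm1}\}$. The repelling line of $f$ joins $[e_1]$ to the attracting point of $f^{-1}$ and misses the other three points. Choose small closed neighbourhoods $U_f$ of the four points, so that no line meets three of them. For large $\lambda$ we have $\rho(f)U_{f'}\subset U_f$ whenever $f'\neq f^{-1}$. Hence the attracting point of every cyclically reduced word beginning with $f$ lies in $U_f$. By density, $\xi^1_\rho$ maps all infinite reduced words beginning with $f$ into $U_f$.

Any three distinct points of $\partial_\infty F_2$ can be translated so as to begin with three different letters. Their images are therefore not collinear, and $\rho$ is $(1,1,2)$-hyperconvex. By (\ref{inverseformula}), the inverse of $\xi^1_\rho$ has exponent $2$.

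For the second representation take $z=(0,0,0,1)$, with the same $\lambda$. Then $\rho'=\rho_z$ is spanning. The inverse of $\xi^1_{\rho'}$ is the restriction of the smooth projection $\PP(\R^3)\smallsetminus\{[e_1]\}\rightarrow\PP(\R^2)$ to a compact set, so it is Lipschitz. This projection is an isometry on the line $\PP(0\oplus\R^2)$, which contains the infinitely many limit points $\rho'(g^n)[v_3]$. So the exponent of the inverse is exactly $1$.
\end{proof}

\end{document}
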